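\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\textbf{#1} }}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{Maxima of the $Q$-index: graphs of any order without a large tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the maximum signless Laplacian spectral radius $q(G)$ of a graph that misses some tree of a given large order, with no restriction on the order of the graph. Write $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one more edge. We prove the following theorem.\medskip

Let $k$ be sufficiently large and let $G$ be a graph of order $n$.

\emph{(i)} If $n\ge 2k+2$ and $q(G)>\max\{4k,q(S_{n,k})\}$, then $G$ contains all trees of order $2k+2$.

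\emph{(ii)} If $n\ge 2k+3$ and $q(G)>\max\{4k+2,q(S_{n,k}^+)\}$, then $G$ contains all trees of order $2k+3$.\medskip

Both bounds are attained for every $n$, and we describe the cases of equality. In particular, Yu's exact condition for a matching of $k+1$ edges forces every tree of order $2k+2$. The proof rests on a new degree condition for embedding trees and on a stability theorem at the critical order $n\sim 5k/2$.
\end{abstract}

\section{Introduction}

Write $q(G)$ for the $Q$-index of a graph $G$, that is, the spectral radius of $Q(G)=D(G)+A(G)$. This paper asks how large $q(G)$ can be when $G$ misses a tree of given order. We first recall the results that lead to this question.

Erd\H os and Gallai \cite{EG} bounded the size of a graph without a long path, and Erd\H os and S\'os conjectured the same bound for all trees. A proof of their conjecture was found in 2026 by GPT-6 Astra; see \cite{RS,Wood}.

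\begin{theorem}\label{ES}
If a graph $G$ of order $n$ misses a tree of order $t\ge2$, then $e(G)\le (t-2)n/2$.
\end{theorem}

Set $S_{n,k}=K_k\vee\overline K_{n-k}$, and let $S_{n,k}^+$ be $S_{n,k}$ with one more edge. Nikiforov \cite{Nik} conjectured that, for large $n$, these graphs maximize the adjacency spectral radius among graphs missing a tree of order $2k+2$ and $2k+3$, respectively. This was proved by Cioab\u a, Desai and Tait \cite{CDT}. For the $Q$-index, the general question, as stated by Nikiforov and Yuan \cite{NY}, is the following.\medskip

\textbf{Problem} \emph{For a graph $F$, find the largest $Q$-index of an $F$-free graph of order $n$.}\medskip

For matchings, Yu \cite{Yu} gave the answer for every $n$.

\begin{theorem}\label{tYu}
Let $k\ge1$ and $n\ge2k+2$. If a graph $G$ of order $n$ has no matching of $k+1$ edges, then $q(G)\le\max\{4k,q(S_{n,k})\}$. Equality is possible only for $K_{2k+1}\cup\overline K_{n-2k-1}$ and $S_{n,k}$.
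\end{theorem}

Here $q(S_{n,k})>4k$ precisely when $n>(5k+3)/2$. Nikiforov and Yuan \cite{NY} discovered that Yu's condition forces much more than a matching. They proved the statements of the next theorem for paths, provided that $n\ge7k^2$. Ai, Lei, Ning and Shi \cite{ALNS} later reduced the problem for paths, for every $n$, to a list of explicit graphs. The extension to all trees is due to Chen, Li and Zhang \cite{CLZ}.

\begin{theorem}\label{tCLZ}
Let $k\ge1$, $n\ge256000k^8$, and let $G$ be a graph of order $n$.

\emph{(i)} If $q(G)\ge q(S_{n,k})$, then $G$ contains all trees of order $2k+2$, unless $G=S_{n,k}$.

\emph{(ii)} If $q(G)\ge q(S_{n,k}^+)$, then $G$ contains all trees of order $2k+3$, unless $G=S_{n,k}^+$.
\end{theorem}

Our main result removes the condition on $n$ for all large trees.

\begin{theorem}\label{mt}
There is $k_0$ such that the following holds for every $k\ge k_0$ and every graph $G$ of order $n$.

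\emph{(i)} If $n\ge2k+2$ and $q(G)\ge\max\{4k,q(S_{n,k})\}$, then $G$ contains all trees of order $2k+2$, unless $G=S_{n,k}$, or $q(G)=4k$ and $G$ has a $2k$-regular component.

\emph{(ii)} If $n\ge2k+3$ and $q(G)\ge\max\{4k+2,q(S_{n,k}^+)\}$, then $G$ contains all trees of order $2k+3$, unless $G=S_{n,k}^+$, or $q(G)=4k+2$ and $G$ has a $(2k+1)$-regular component.
\end{theorem}

The bounds are attained for every $n$: the graphs $S_{n,k}$ and $S_{n,k}^+$ miss the relevant path, while $4k$ and $4k+2$ are attained by a clique with isolated vertices. Thus, for large $k$, the two parts of Theorem \ref{tCLZ} hold exactly for $n>(5k+3)/2$ and for $n>(5k+6)/2$. Theorem \ref{mt} also solves the Problem, for every $n$, whenever $F$ is a large tree with a perfect matching.

The difficulty lies at $n\sim5k/2$. There the tree covers four fifths of the graph, and regular graphs compete with $S_{n,k}$. Moreover, vertices of very small degree cannot be discarded, as a clique with one pendant edge shows. To reduce to this order we use a theorem from the preprint of Davoodi, Piguet, \v Rada and Sanhueza-Matamala \cite[Theorem 1.3]{DPRS}.

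\begin{theorem}\label{KPR}
For all $\eta,\alpha>0$ and all sufficiently large $n$, the following holds for $r\ge\alpha n$. If a graph of order $n$ has minimum degree at least $(1+\eta)r/2$ and at least $\eta n$ vertices of degree at least $(1+\eta)r$, then it contains all trees with $r$ edges.
\end{theorem}

At the critical order we need three new results. The first strengthens Theorem \ref{ES}: the smallest degrees may be left out of the average.

\begin{theorem}\label{trim}
Let $T$ be a tree of order $t\ge3$ with $\ell$ leaves, and let $T\nsubseteq G$. If $X\subset V(G)$ and $|V(G)\setminus X|<\ell$, then $\sum_{u\in X}d(u)\le(t-2)|X|$.
\end{theorem}

The second deals with trees that have fewer leaves, and it assumes no minimum degree. Write $h(v)=n-1-d(v)$. Given $k$, call a vertex $v$ \emph{$\eta$-good} if $d(v)\ge1.87k$ and, for every real $i\in[0,k]$, the vertex $v$ has at least $i+\eta k$ neighbors $u$ with
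\begin{equation}\label{good}
d(u)\ge\max\left\{2k-i,\ \frac{4k-i}{3}+h(v)\right\}+\eta k .
\end{equation}

\begin{theorem}\label{emb}
Let $\eta>0$, let $k$ be sufficiently large, and let $G$ be a graph of order $n\le3k$. If the $\eta$-good vertices span at least $\eta k^2$ edges, then $G$ contains every tree of order $2k+2$ or $2k+3$ with at most $1.7k$ leaves.
\end{theorem}

We find good vertices by means of the Perron vector, and so obtain a stability theorem. Write $a_+=\max\{a,0\}$.

\begin{theorem}\label{stab}
Let $k\to\infty$, and let $G$ be a graph of order $n=(5/2+o(1))k$ with $q(G)=(4+o(1))k$. Suppose that $G$ misses a tree of order $2k+2$ or $2k+3$ with at most $1.7k$ leaves. Then, along a subsequence, one of the following holds:

\emph{(i)} $G$ has at least $(1-o(1))k$ vertices of degree $n-o(k)$;

\emph{(ii)} $\sum_u(d(u)-2k)_+=o(k^2)$.
\end{theorem}

Section 2 proves Theorems \ref{trim}--\ref{stab}, then treats the two stable cases exactly, and ends with the proof of Theorem \ref{mt}. Section 3 discusses what remains open.

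\section{Proofs}

For a graph $G$ with vertex set $V$, a set $U\subset V$ and a vector $x$, we write:

- $\Gamma(u)$ for the set of neighbors of $u$, and $M(u)$ for the set of its $h(u)$ nonneighbors;

- $d_U(u)$ for $|\Gamma(u)\cap U|$, and $e(U)$, $e(U,U')$ for the number of edges within $U$ and between $U$ and $U'$;

- $x(U)$ for $\sum_{u\in U}x_u$.\medskip

A \emph{Perron vector} is a nonnegative eigenvector $x$ to $q=q(G)$. With $c=q-n+2$, the eigenequations give
\begin{gather}
(q-d(u))x_u=x(\Gamma(u)),\qquad (c+h(u))x_u+x(M(u))=x(V),\label{eig}\\
\sum_u(q-2d(u))x_u=0.\label{sum}
\end{gather}
Asymptotic statements refer to sequences with $k\to\infty$, and we pass to subsequences freely. We call $G$ \emph{near-split} if it has property (i) of Theorem \ref{stab}, whatever its order.

We shall use the following standard fact. A tree with at least $p\ge2$ vertices can be \emph{split} into two subtrees with one common vertex, the first of which has between $p$ and $2p$ vertices.

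\subsection{Proof of Theorem \ref{trim}}

We adapt the count of permutations that proves Theorem \ref{ES}; see \cite{RS,Wood}. The new point is that each vertex outside $X$ is kept for a leaf of its own.\medskip

\begin{proof}
Let $N=|X|\ge1$ and $Y=V\setminus X$. Delete a leaf of $T$, and root the remaining tree $T^-$ at its neighbor. Assign to the vertices of $Y$ distinct leaves of $T$, other than the deleted one.

Let $F$ be a subtree of $T^-$, rooted at its top vertex, and let $\pi=(v_1,\dots,v_N)$ be an ordering of $X$. Say that $p$ \emph{supports} $F$ if $F$ embeds with root $v_1$ so that each vertex goes into $\{v_1,\dots,v_p\}$ or to its own vertex of $Y$. Let $a(F)$ count the pairs $(\pi,p)$ such that $v_1v_p$ is an edge and $p-1$ does not support $F$. We prove by induction on $e(F)\ge1$ that
\begin{equation}\label{aF}
a(F)\le\Big(e(F)N-\sum d_X(y)\Big)(N-1)!,
\end{equation}
where the sum is over the $y\in Y$ whose leaves belong to $F$.

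If $F$ is an edge, each $\pi$ contributes at most one pair. It contributes none if the leaf of $F$ is assigned to a neighbor of $v_1$. So (\ref{aF}) holds.

Suppose that $e(F)\ge2$ and the root has one child, and let $F'$ be $F$ without its root. Among the pairs counted by $a(F)$, each $\pi$ has at most one in which $p$ supports $F$. In any other pair, exchanging $v_1$ and $v_p$ gives a pair counted by $a(F')$. Hence $a(F)\le N!+a(F')$.

Otherwise, $F$ is the union of two smaller trees $F_1,F_2$ sharing only the root. Take a pair counted by $a(F)$ but not by $a(F_1)$, and let $r<p$ be the least position supporting $F_1$. Exchange the blocks $(v_2,\dots,v_r)$ and $(v_{r+1},\dots,v_p)$. The new ordering, with the position $p-r+1$, is counted by $a(F_2)$. This map is injective, since $(v_2,\dots,v_r)$ is the shortest block following that position which, together with $v_1$, supports $F_1$. Hence $a(F)\le a(F_1)+a(F_2)$, and (\ref{aF}) follows.

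As $T\nsubseteq G$, every pair with $v_1v_p\in E(G)$ is counted by $a(T^-)$. Thus $2e(X)\le(t-2)N-e(X,Y)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{emb}}

Cutting a tree into small pieces and embedding them in regular pairs is a method of Ajtai, Koml\'os and Szemer\'edi \cite{AKS}; see also \cite{PS}. We shall reserve room for the pieces starting from the largest degrees, and then embed them in the opposite order.\medskip

\begin{proof}
Let $T$ be the tree and $t$ its order. Choose $\varepsilon\ll\gamma\ll\eta$. The degree form of the Regularity Lemma \cite[Theorem 1.10]{KS} gives a bounded number of clusters of equal size $L\le\varepsilon n$, which cover all but $\varepsilon n$ vertices and have the following property. If $D(C)$ is the union of the clusters that form with $C$ an $\varepsilon$-regular pair of density at least $\gamma$, then
\begin{equation}\label{DC}
|D(C)|\ge d(u)-2\gamma n\quad\text{for every }u\in C.
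\end{equation}
The constants in the terms $O(\gamma k)$ below are absolute.\medskip

\emph{Cutting the tree.} Root $T$. There is a set $Z$ of $O(1)$ vertices, containing the root, such that the components of $T-Z$ have at most $\varepsilon L$ vertices. Close $Z$ under lowest common ancestors. Each component now has an upper neighbor in $Z$, adjacent to its \emph{root}, and at most one lower neighbor in $Z$, adjacent to its \emph{terminal}. If these two neighbors have different colors in the bipartition of $T$, add the terminal to $Z$. After that, add to $Z$ every terminal that is also a root.

Call the resulting components \emph{shrubs}. Every terminal has the color of the root of its shrub, and differs from that root. Shrubs of order one are leaves of $T$; let $\sigma$ be their number. The other shrubs are of two kinds.

- If the color class of the root contains at most half of the shrub, call the vertices of that class \emph{inner} and the others \emph{free}.

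- Otherwise, call the vertices of the other class \emph{inner}, the root \emph{extra}, and the remaining vertices \emph{free}.

Each shrub has at least as many free as inner vertices. Let $w,\rho,\phi$ count the inner, extra and free vertices. Every shrub without a terminal contains a leaf of $T$, so $\sigma+\rho\le1.7k+O(1)$. Therefore
\begin{equation}\label{counts}
2w+\rho\le t,\qquad \phi\ge0.15k-O(1).
\end{equation}

\emph{Embedding $Z$.} Classify the good vertices $v$ by the numbers $\lfloor d_C(v)/(\varepsilon L)\rfloor$, with $C$ running over the clusters. There are $O(1)$ classes. By the K\H ov\'ari--S\'os--Tur\'an theorem \cite{KST}, there is a $K_{|Z|,|Z|}$ on good vertices with each side within one class. Map the vertices of $Z$ of color $j\in\{0,1\}$ into side $j$. There are numbers $a_j(C)$ with
\[
a_j(C)\le d_C(v)\le a_j(C)+\varepsilon L
\]
for all $v$ in side $j$. A random choice gives a set $R$ of at most $2\gamma n$ vertices such that $d_{C\cap R}(v)\ge3\gamma^2L/4$ whenever $v$ is in side $j$ and $a_j(C)\ge\gamma L$. Call a vertex \emph{occupied} if it is in $R$, or is reserved, or is already used.\medskip

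\emph{Reserving cells.} Group the shrubs of order at least two into batches. The shrubs in a batch are of the same kind, and their upper neighbors have the same color $j$. Each batch has at most $\gamma^2L$ inner vertices, and all but four batches have at least $\gamma^2L/2$. Number the batches, and let $i_p\le k$ count the inner vertices in the batches before batch $p$.

Each batch gets a \emph{main cell}, whose size is its number of inner vertices plus $\lceil\gamma^3L\rceil$. A batch of the second kind also gets a \emph{root cell}, whose size is its number of shrubs plus $\lceil\gamma^3L\rceil$. Each cell lies within one cluster. For each shrub we \emph{designate} its own neighbor of the image of its upper neighbor. This vertex lies in the main cell for the first kind, and in the root cell for the second.

Such a cell can be reserved in $C$ whenever $a_j(C)$ exceeds the number of occupied vertices of $C$ by $\gamma L$. The surplus in all cells together is $O(\gamma k)$.

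Reserve the main cells in increasing order of $p$. For batch $p$, take $v$ in side $j$, and consider the clusters that contain a neighbor $u$ of $v$ satisfying (\ref{good}) with $i=i_p$. Their numbers $a_j(C)$ sum to at least $i_p+\eta k-2\varepsilon n$, whereas only $i_p+O(\gamma k)$ vertices are occupied. So the cell can be reserved in one of them, say $C_p$.

Next reserve the root cells, in decreasing order of $p$. When batch $p$ is treated, the number of occupied vertices is, up to $O(\gamma k)$, at most
\[
w+\min\{\rho,w-i_p\}\le w+\frac{2\rho}{3}+\frac{w-i_p}{3}\le\frac{2t-i_p}{3}.
\]
By (\ref{good}) and (\ref{DC}), the numbers $a_j(C)$ with $C\subset D(C_p)$ sum to at least $(4k-i_p)/3+\eta k-O(\gamma k)$. So the root cell can be reserved in a cluster $C_p'\subset D(C_p)$. For a batch of the first kind, set $C_p'=C_p$.\medskip

\emph{Embedding the shrubs.} First map the shrubs of order one greedily to unoccupied vertices. This is possible because, by (\ref{counts}), at most $t-\phi+O(\gamma k)<1.87k$ vertices are occupied during this step.

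Now embed the batches in decreasing order of $p$, one shrub at a time. While batch $p$ is treated, at least $i_p$ free vertices of earlier batches are still waiting. Thus at most $t-i_p+O(\gamma k)$ vertices are occupied. By (\ref{good}) and (\ref{DC}), some cluster in $D(C_p)$ has a set $F$ of at least $\eta L/6$ unoccupied vertices. Let $H$ be the set of unused, undesignated vertices of the main cell; then $|H|\ge\gamma^3L$.

Apart from the root and the terminal, the \emph{target} of an inner vertex is $H$, and that of a free vertex is $F$. The target of the terminal consists of the unused vertices of $R\cap C_p'$ adjacent to the image of its lower neighbor. Call a vertex \emph{typical} to a target if it is adjacent to at least a $\gamma/2$ fraction of it. In each of our regular pairs, all but $\varepsilon L$ vertices on one side are typical to a given target of size at least $\gamma^3L$ on the other.

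If more than $\varepsilon L$ shrubs of the batch remain, one of them has a designated vertex typical to the target of the children of its root. Take this shrub, and map its root to that vertex. Otherwise take any remaining shrub, and map its root to a typical unused vertex of $R\cap C_p'$ adjacent to the image of its upper neighbor. A cluster contains at most $\gamma^{-3}$ cells, so at most $\gamma^{-3}\varepsilon L+O(1)$ of its vertices in $R$ are ever used. Hence the required subsets of $R$ keep size at least $\gamma^2L/2$.

Finally, embed the shrub from the root down, mapping each vertex to a vertex of its target that is typical to the targets of its children. There are always at least $\gamma^4L/2-3\varepsilon L>0$ choices. This embeds $T$.
\end{proof}

\subsection{Proof of Theorem \ref{stab}}

\begin{proof}
By Theorem \ref{emb}, there is a sequence $\eta\to0$ such that the $\eta$-good vertices span $o(k^2)$ edges. Delete these edges. By (\ref{eig}), a unit Perron vector has entries $O(k^{-1/2})$, so $q$ changes by $o(k)$. No vertex becomes good, and each of (i) and (ii) passes back to the original graph. So we may assume that the good vertices are independent.

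In this proof we divide all degrees, sizes of sets and sums over vertices by $k$. We assume that the bounded parameters converge, and we omit terms $o(1)$. Set $\varphi(u)=2-d(u)$, so that $h(u)=1/2+\varphi(u)$. For a Perron vector $x$,
\begin{equation}\label{neig}
x(\Gamma(u))=\Big(\frac32+h(u)\Big)x_u,\qquad \sum_{v\in\Gamma(u)}(x_v-x_u)=2\varphi(u)x_u .
\end{equation}
By (\ref{sum}) we may define $\xi$ by
\[
\xi\,x(V)=\sum_u(-\varphi(u))_+x_u=\sum_u\varphi(u)_+x_u .
\]
All entries are at most $2x(V)/3$, so $x_u\ge x(V)/3$ whenever $\varphi(u)<0$. Hence $\xi=0$ gives (ii). Assume that $\xi>0$.

Let $v$ be a vertex that is not good, with $h(v)\le0.62$, and set
\[
g(i)=\min\{i,\ (2+i)/3-h(v)\}.
\]
Then $v$ is \emph{blocked} at some $i\in[0,1]$. This means that, for every fixed $\varepsilon>0$, at most $i$ of its neighbors satisfy $\varphi(u)\le g(i)-\varepsilon$. Note that $g(i)\ge0$.\medskip

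\textbf{Case 1:} $\xi\le0.056$. Let $x(V)=1$. Since $(2+\varphi(u))x_u\le1$, every set $U$ satisfies $2x(U)\le|U|+\xi$. Thus, for $a>0$,
\begin{equation}\label{mark}
x(\{u:\varphi(u)\ge a\})\le\frac{\xi}{a},\qquad |\{u:\varphi(u)<a\}|\ge2-\xi-\frac{2\xi}{a}.
\end{equation}
Let $W=\{u:\varphi(u)\le-\xi/100\}$. For $u\in W$ and $h=h(u)\le1/2$, we have
\[
x(M(u))\le\min\Big\{\frac{2h}{3},\frac{h+\xi}{2}\Big\}\le0.3\cdot\frac{4h}{3/2+h}\le0.3\,(1+3\varphi(u)x_u).
\]
For the middle inequality, use the first term when $h\le0.3$ and the second otherwise. Summing, we see that a random vertex with distribution $x$ has on average at most $0.3(|W|-2.97\xi)$ nonneighbors in $W$. By Markov's inequality and (\ref{mark}), the set
\[
I=\{v:\ d_W(v)\ge2.9\xi,\ \varphi(v)<0.12\}
\]
satisfies $x(I)\ge0.7-0.056/0.12>0.23$.

If $I$ were independent, then $|I|\le0.62$, and (\ref{neig}) would give $x_v\le(1-x(I))/(3/2+|I|)$ for $v\in I$. This implies $x(I)\le0.62/2.74<0.23$. Hence $I$ spans an edge, and so contains a vertex $v$ that is not good.

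This vertex is blocked at some $i\in[2.9\xi,1]$, and $g(i)\ge\min\{i,(i+0.14)/3\}$. Since $h(v)\le0.62$, (\ref{mark}) shows that one of the numbers
\[
1.38-\xi-i-\frac{2\xi}{i},\qquad 1.38-\xi-i-\frac{6\xi}{i+0.14}
\]
is nonpositive. But both are concave in $i$. Their values at $i=2.9\xi$ and at $i=1$ decrease with $\xi$, and exceed $0.02$ when $\xi=0.056$. So this case cannot occur.\medskip

\textbf{Case 2:} $\xi>0.056$. Among the vertices that are not good, let $v$ have the largest entry. This entry is positive, since the good vertices are independent. Scale $x$ so that $x_v=1$. The set $P=\{u:x_u>1\}$ is independent. Set
\[
h=h(v),\quad \beta=\sum_{u\in P}(x_u-1),\quad m=\sum_{u\in M(v)}\min\{x_u,1\},\quad s=h+m .
\]
Then $2m\le s\le2h$, and (\ref{neig}) gives
\begin{equation}\label{xV}
3/2+s\le x(V)\le3/2+s+\beta .
\end{equation}
Suppose that $\beta>0$. All entries are bounded, so $|P|>0$. Applying (\ref{neig}) to the largest entry of $P$, we get
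\[
x(V)\ge|P|+\beta+(3/2+|P|)(1+\beta/|P|).
\]
Together with (\ref{xV}), this gives $s\ge2|P|+3\beta/(2|P|)\ge\sqrt{12\beta}$. So in all cases
\[
\beta\le s^2/12\le h^2/3 .
\]
Also $2h-1=2\varphi(v)\le\beta$, whence $h\le3-\sqrt6<0.551$. So $v$ is blocked at some $i$. We now locate $i$.

For $0<i\le1.1$, take the $i$ neighbors of $v$ with the largest entries, and let $y$ be the minimum of $1$ and these entries. By (\ref{neig}),
\[
y\ge\frac{3/2+h-i-\beta}{5/2-h-i}.
\]
Furthermore, each of these neighbors $u$ satisfies
\[
\varphi(u)\le\frac1{2y}\sum_{u'}(x_{u'}-y)_+\le\frac{(i+h)(1-y)+\beta}{2y}
\le\frac{(i+h)(1-2h)+5\beta/2}{3+2h-2i-2\beta}\le\frac{A(i)}{B(i)},
\]
where
\[
A(i)=i(1-2h)+h-\frac{7h^2}{6},\qquad B(i)=3+2h-2i-\frac{2h^2}{3}.
\]
By continuity, $v$ is not blocked at any $i\in[0,1]$ with $A(i)<g(i)B(i)$. The functions $iB-A$ and $((2+i)/3-h)B-A$ are concave in $i$. At $i=1/15$ and $i=1$, the first takes the values
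\[
\frac{28}{225}-\frac{11h}{15}+\frac{101h^2}{90}>0\qquad\text{and}\qquad 3h+\frac{h^2}{2}.
\]
The second is at least $3(2/3-h)-3/14>0$ at $i=0$, and equals $2h-3h^2/2+2h^3/3$ at $i=1$. Therefore either $i<1/15$, or $i=1$ and $h=0$.

Suppose that $i<1/15$. Every vertex $u$ has $x(M(u))\le h(u)+\beta$. If $x_u\le1$, then (\ref{neig}) and (\ref{xV}) give $-2\varphi(u)\le1-s+\beta$. If $x_u>1$, they give
\[
-2\varphi(u)x_u=d(u)x_u-x(V)+x(M(u))\le\frac52(x_u-1)+1-s+\beta .
\]
For each fixed $\varepsilon>0$, at most $i$ of the vertices with $\varphi(u)\le-\varepsilon$ lie outside $M(v)$. Also $s\le6-2\sqrt6$, so $1-s+s^2/12\ge0$. Summing over these vertices and letting $\varepsilon\to0$, we obtain
\[
(3+2s)\,\xi\le\Big(1-s+\frac{s^2}{12}\Big)\Big(\frac s2+\frac1{15}\Big)+\frac{5s^2}{24}.
\]
Subtracting the right side from $0.056(3+2s)$ leaves
\[
\frac{38}{375}-\frac{241}{750}s+\frac{103}{360}s^2-\frac{1}{24}s^3 .
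\]
This polynomial is convex on $[0,1.11]$. At $s=0.65$ its value exceeds $0.0018$ and its derivative lies in $(-0.003,0)$. So it is positive on the whole interval, contradicting $\xi>0.056$.

Hence $i=1$ and $h=0$. Now $\beta=0$ and $x(V)=3/2$. Let $\tau\le1$ be the largest value of $x(U)$ over sets $U\subset\Gamma(v)$ of size $1$. Repeat the estimate above for $1+\varepsilon$ neighbors. It gives
\[
y\ge1-\frac{2\tau}{3}-O(\varepsilon),\qquad \varphi(u)\le\frac{\tau-y}{2y}+O(\varepsilon).
\]
If $\tau<1$, the last bound is less than $1=g(1)$ for small $\varepsilon$, so $v$ is not blocked at $1$. Thus $\tau=1$. In the original units, $(1-o(1))k$ vertices have entries $1+o(1)$, and by (\ref{neig}) they have $o(k)$ nonneighbors. This is (i).
\end{proof}

\subsection{Some auxiliary results}

From now on $T$ is a tree of order $t\in\{2k+2,2k+3\}$, and $G$ is a graph of order $n$ with $T\nsubseteq G$. Write $S=S_{n,k}$ if $t$ is even, and $S=S_{n,k}^+$ if $t$ is odd. We start with trees that have many leaves.

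\begin{lemma}\label{many}
Let $k$ be large, $n\le2.51k$ and $q(G)\ge2t-4$. If $T$ has more than $1.7k$ leaves, then $q(G)=2t-4$ and $G$ has a $(t-2)$-regular component.
\end{lemma}

\begin{proof}
Set $D=t-2$. It suffices to show that $\Delta(G)\le D$. Let $X$ consist of the $m=\lceil0.82k\rceil$ vertices of largest degree. By Theorem \ref{trim}, their average degree is at most $D$.

Suppose that exactly $w\ge1$ vertices have degree above $D$. They lie in $X$, and the least degree in $X$ is $D-j$ for some $j>0$. Their degrees exceed $D$ by at most $(m-w)j$ in total. Let $x$ be a Perron vector with $x(V)=1$. Its entries are at most $1/c$ at these $w$ vertices and at most $1/D$ elsewhere. As $c\ge1.49k$, (\ref{sum}) gives
\[
0\le\sum_u(d(u)-D)x_u\le\frac{(m-w)j}{c}-j\Big(1-\frac wc-\frac mD\Big)=j\Big(\frac mc+\frac mD-1\Big)<0,
\]
a contradiction.
\end{proof}

Next we treat alternative (ii) of Theorem \ref{stab}.

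\begin{lemma}\label{core}
Let $n=(5/2+o(1))k$, $q(G)=(4+o(1))k$ and $\sum_u(d(u)-2k)_+=o(k^2)$. Let $x$ be a Perron vector with $x(V)=1$. Then $x(U)\le|U|/(2k)+o(1)$ for all $U\subset V$, and there is a set $K$ with
\[
\delta(G[K])\ge(2-o(1))k,\qquad e(K,V\setminus K)=o(k^2),\qquad x(V\setminus K)=o(1).
\]
\end{lemma}

\begin{proof}
All entries are at most $1/c=O(1/k)$, so (\ref{sum}) gives $\sum|d(u)-2k|x_u=o(k)$. The first assertion follows by summing $(q-d(u))x_u\le1$ over $U$.

There is also a set $K_0$ of vertices of degree at least $(2-o(1))k$ with $x(V\setminus K_0)=o(1)$. By (\ref{eig}), $x_u\ge1/(4k)$ on $K_0$. Hence
\[
\frac{e(K_0,V\setminus K_0)}{4k}\le\sum_{v\notin K_0}x(\Gamma(v))\le q\,x(V\setminus K_0)=o(k).
\]
So all but $o(k)$ vertices of $K_0$ have only $o(k)$ neighbors outside $K_0$. Let $K$ consist of these vertices.
\end{proof}

The exchange step in the next proof is the one used in the packing theorems of Sauer and Spencer \cite{SS} and of Brandt; see \cite{KR}.

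\begin{proposition}\label{reg}
Under the hypotheses of Lemma \ref{core}, suppose that $q(G)\ge2t-4$ and that $T$ has at most $1.7k$ leaves. Then $q(G)=2t-4$ and $K_{t-1}$ is a component of $G$.
\end{proposition}

\begin{proof}
Let $T^\circ$ be $T$ without its leaves; it has at least $0.3k$ vertices. Splitting it, we find a subtree $T_1$ with between $0.02k$ and $0.05k$ vertices, all but one of which have the same degree as in $T^\circ$. Root $T$ at a vertex $r\in T_1$ that is a leaf of $T^\circ$.

A \emph{slot} is either a pair $pz$, where $p\in T_1$ and $z$ is a leaf of $T$ adjacent to $p$, or a descending path $pzp'$ in $T_1$, where $z$ has degree $2$ in $T$. The tree $T_1$ has $k/1000$ leaves, or else $k/1000$ disjoint paths each consisting of four vertices of degree $2$. A leaf of $T^\circ$ gives a slot. So does a descending path $v_1v_2v_3v_4$ of vertices of degree $2$ in $T^\circ$: take $v_3$ with a leaf if possible, and $v_2v_3v_4$ otherwise. Hence we can fix $k/2000$ disjoint slots avoiding $r$, such that the parent of each $p$ differs from $r$ and lies in none of them.

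Suppose first that $|K|\ge(2+\varepsilon)k$ for a fixed $\varepsilon>0$. Every $u\in K$ with $d_K(u)<t$ has at least $\varepsilon k/2$ nonneighbors in $K$. A random choice gives a set $R\subset K$ of $o(k)$ vertices that contains at least $t-d_K(u)$ nonneighbors of each such $u$. Any two vertices of $K$ have at least $1.4k$ common neighbors in $K$. So we can embed $T_1$ and the slots greedily in $K$, covering $R$ by the vertices $z$ of slots. The rest of $T$ then embeds greedily, a contradiction.

Thus $|K|=(2+o(1))k$, and every vertex of $K$ has $o(k)$ nonneighbors in $K$. Partition $V\setminus K$ into $F_1$, $F_2$ and $Y$, according as $d_K(u)\ge1.8k$, $0.1k\le d_K(u)<1.8k$ or $d_K(u)<0.1k$. Then $|F_1\cup F_2|=o(k)$. Set
\[
K'=K\cup F_1,\qquad j=t-|K'|=o(k).
\]
Take a largest family of disjoint \emph{cherries}, that is, paths $aya'$ with $y\in Y$ and $a,a'\in K'$, and let $J$ be its size. Set $J'=\lceil3J/4\rceil$, except that $J'=1$ if $J=0$ and $e(K',Y)>0$. We claim that
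\begin{equation}\label{few}
|F_2|+J'\le j-1 .
\end{equation}

Assume the contrary. Discarding cherries if necessary, we may suppose that $J=o(k)$. Let $K^+$ consist of the vertices of $K$ that lie in no cherry and miss at most $J/4$ of the first ends $a$. Each first end misses at most $(0.2+o(1))k$ vertices of $K$, so $|K^+|\ge(1.2-o(1))k$. Hence every vertex of $K'$ has at least $(1-o(1))k$ neighbors in $K^+$.

Embed $T_1$ from the root down into $K^+$, with the following exceptions.

- If $J=0$ and $J'=1$, map $r$ and a leaf adjacent to it onto an edge from $K'$ to $Y$.

- While fewer than $3J/4$ cherries are used, map the next slot into an unused cherry whose first end is adjacent to the image of the parent of $p$.

- After that, map the vertices $z$ of further slots onto the unused vertices of $F_1\cup F_2$, and their neighbors into $K$. This is possible because each of these vertices has at least $0.1k$ neighbors in $K$.

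At least $t-|K|$ vertices outside $K$ are now used, and every vertex mapped outside $K'$ has all its neighbors embedded. We add the remaining vertices of $T$ one by one, using one more vertex of $K$ each time.

Let $u\in K'$ be the image of the parent of the next vertex. There is an unused vertex $y\in K$, and we may assume that all neighbors of $u$ in $K$ are used. Only $o(k)$ embedded vertices have images not adjacent to $y$. Their degrees in $T$ sum to at most $(1.7+o(1))k$, because $\sum_v(d_T(v)-2)_+$ is less than the number of leaves. Since $d_K(u)\ge1.8k$, some embedded vertex has its image in $\Gamma(u)\cap K$, and has all its embedded neighbors mapped into $\Gamma(y)$. Move this vertex to $y$, and give its former image to the next vertex. In the end $T\subset G$, and this contradiction proves (\ref{few}).

Summing the eigenequations over $K'$ and using $q\ge2t-4$, we get
\begin{equation}\label{cut}
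2(j-1)\,x(K')\le\sum(x_u+x_v),
\end{equation}
where the sum is over the edges $uv$ with $u\in K'$ and $v\notin K'$.

A vertex $v\in F_2$ has $x(\Gamma(v))\le0.9+o(1)$ by Lemma \ref{core}, and $d(v)\le(2.3+o(1))k$. Its edges therefore contribute at most $0.9+1.8\cdot0.9/1.7+o(1)<1.9$.

Likewise $x_v<0.015/k$ for $v\in Y$, while all entries are at most $(2/3+o(1))/k$. A vertex of $Y$ outside the cherries has at most one neighbor in $K'$ outside the cherries. Since $|Y|\le(0.5+o(1))k$, this gives
\[
e(K',Y)\le(1+o(1))(1.1J+0.5)k .
\]
These edges contribute at most $0.7(1.1J+0.5)\le1.9J'$ if $J'>0$, and nothing if $J'=0$.

Now (\ref{few}) and (\ref{cut}) give $(2-o(1))(j-1)\le1.9(j-1)$. Hence $j=1$, $F_2=\varnothing$ and $J'=0$. So $K'$ has $t-1$ vertices, no edge leaves it, and $q(G)=q(G[K'])\le2t-4$. Equality forces $G[K']=K_{t-1}$.
\end{proof}

We turn to near-split graphs. Set $\theta=1/1000$. Given a set $W\subset V$, call an embedding of a subtree $T_1\subset T$ a \emph{start} if it uses at most $k/10$ vertices outside $W$, and maps into $W$ every vertex with a neighbor outside $T_1$. Its \emph{cost} is the number of vertices mapped into $W$, plus the number of vertices of $T$ at positive even distance from $T_1$. For example, one vertex of the smaller color class gives a start of cost at most $k+1$.

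\begin{lemma}\label{start}
Let $k$ be large and $n\ge t+k/5$. Suppose that $h(u)\le\theta k$ for all $u\in W$, and that at least $k/4$ vertices outside $W$ have at least $d$ neighbors in $W$. Then every start has cost greater than $d$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of those outside vertices. We extend a start of cost at most $d$ outwards, mapping the vertices at even distance from $T_1$ into $W$. Let $b$ be at odd distance. If $b$ has at least $100$ children, map it into $Y$, and map its children to unused neighbors in $W$. There are at most $t/100$ such vertices $b$, and $t/100+k/10+\theta k<k/4$, so this is possible. Otherwise postpone $b$, and map its children to any unused vertices of $W$.

Each postponed vertex has at most $100$ neighbors, all mapped into $W$. Since $n-t>100\theta k$, these vertices can be embedded greedily at the end. So $T\subset G$, a contradiction.
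\end{proof}

\begin{proposition}\label{split}
If $n\ge(5/2-o(1))k$, $G$ is near-split and $q(G)\ge q(S_{n,k})$, then $G\subset S$.
\end{proposition}

\begin{proof}
Let $W_0$ be a set of $(1-o(1))k$ vertices with $h(u)=o(k)$, and let $W=\{u:h(u)\le\theta k\}$. We have $|W|=k+o(k)$. Otherwise, for a small fixed $\varepsilon>0$, extend $W_0$ within $W$ to a set of size $(1+\varepsilon)k$. All but $3\theta k$ vertices have at least $(1+\varepsilon/2)k$ neighbors in this set, contrary to Lemma \ref{start}.

Set $X=V\setminus W$, $N=|X|$ and $s=k-|W|$. Let $\mu N$ be the number of nonadjacent pairs between $W$ and $X$; then $\mu N=o(k^2)$. Set
\[
J=s+5\mu/4,\qquad j=\lfloor J\rfloor=o(k).
\]
At least $N/5\ge k/4$ vertices of $X$ miss at most $5\mu/4$ vertices of $W$, and so have at least $k-j$ neighbors there. By Lemma \ref{start},
\begin{equation}\label{cost}
\text{every start has cost at least }k-j+1 .
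\end{equation}
In particular $j\ge0$.

Let $X_0$ consist of the vertices of $X$ that miss more than $\theta k$ vertices of $W$, and let $X_1=X\setminus X_0$. Then $|X_0|\le\mu N/(\theta k)=o(k)$. Fix a small $\zeta>0$, and let
\[
R=\{u\in X:d_X(u)\ge\zeta N\}.
\]
The constants in $O(\zeta)$ below are absolute. Call an edge of $G[X]$ \emph{main} if it meets $R$ or lies within $X_1$. The number of other edges of $G[X]$ is at most $\zeta N|X_0|$.\medskip

\textbf{Claim 1.} \emph{If $j\ge1$, then $e(X_1\setminus R)\le200\zeta jN$.}\smallskip

Otherwise $G[X_1]$ has a matching of $100j$ edges. Let $W^+$ consist of the vertices of $W_0$ adjacent to both ends of at least $50j$ of these edges. Then $|W_0\setminus W^+|\le5\theta k$.

For a vertex $v$ of a tree $F$, call the components of $F-v$ \emph{branches}. Let $C(F,v)$ consist of $v$ and the smaller color class of each branch. In a tie, choose the class that does not contain the neighbor of $v$. At most $|F|/3$ neighbors of $v$ belong to $C(F,v)$.

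Split $T$ into $T'$ and $T''$ with common vertex $v$ and $21j\le|T'|\le42j$. There is a set $C'\ni v$ of at most $|T'|/3+1$ vertices such that the components of $T'-C'$ have at most two vertices. To find it, repeatedly take a lowest vertex whose subtree has at least three vertices, and remove that subtree.

Embed $T'$ from $v$ down, mapping $C'$ into $W^+$ and each component of $T'-C'$ into its own edge of the matching. Then map the neighbors of $v$ in $C(T'',v)$ into $W_0$. This start has cost at most
\[
|T'|/3+1+(t-|T'|)/2\le k-j,
\]
contrary to (\ref{cost}). This proves Claim 1.\medskip

\textbf{Claim 2.} \emph{We have $|R|=o(k)$. The number of main edges is at most $JN+O(\zeta)(J+\mu)N$, unless $t$ is odd, $j=0$ and there is exactly one main edge.}\smallskip

\emph{Suppose first that $\Delta(T)\le0.9k$.} Let $A$ be the smaller color class of $T$, and root $T$ in $A$. We show that every $R_1\subset R$ with $|R_1|=o(k)$ satisfies
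\begin{equation}\label{R1}
e(R_1,X_1\setminus R_1)\le jN+\zeta^2k|R_1| .
\end{equation}
If not, deleting vertices of small degree leaves nonempty sets $R'\subset R_1$ and $Y'\subset X_1\setminus R_1$ such that $d_{R'}\ge j+1$ on $Y'$ and $d_{Y'}>\zeta^2k$ on $R'$. Call a vertex of $A$ \emph{small} if it has at most $100/\zeta^2$ children and grandchildren together. At most $\zeta^2k/20$ vertices of $A$ are not small.

Map the root into $W_0$, and repeat the following step until $j+1$ vertices of $R'$ are used or all of $A$ is embedded. Take an unembedded nonleaf $b$ whose parent is embedded, and map $b$ into $Y'$. Map its small children into $R'$, as long as fewer than $j+1$ vertices of $R'$ are used, and map its other children into $W_0$. For each child mapped into $R'$, map its own children into $Y'$ and its grandchildren into $W_0$.

Each step uses a vertex of $R'$ or embeds a vertex of $A$ that is not small. So we use at most $\zeta^2k/20+o(k)$ vertices of $Y'$. A small child of $b$ can go into $W_0$ only in the last step, so we use at most $0.91k$ vertices of $W_0$. Thus every step can be carried out. The resulting start has cost at most $k-j$, contrary to (\ref{cost}). This proves (\ref{R1}).

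Since $|X_0\cup R_1|=o(k)$, (\ref{R1}) gives $(1-\zeta)\sum_{u\in R_1}d_X(u)\le jN$. So no $R_1$ has size $\lfloor2j/\zeta\rfloor+1$, and we may take $R_1=R$. With Claim 1, this proves Claim 2 when $j\ge1$.

Let $j=0$. Then $R=\varnothing$, and $|A|=k+1$ by (\ref{cost}). We argue as in the embedding lemma of \cite{CDT}. If $A$ contains a leaf, there is no main edge. Indeed, mapping this leaf and its neighbor onto such an edge, and the adjacent vertices into $W_0$, would give a start of cost $k$.

If $A$ contains no leaf, then $t$ is odd and all vertices of $A$ have degree $2$. So $T$ has a path $b_1ab_2a'b_3$, where $b_1$ is a leaf, and either $b_3$ is a leaf or $b_2$ has degree $2$. Given two adjacent main edges, map $b_1ab_2$ onto them. Given two disjoint main edges, map $b_1a$ and $a'b_3$ onto them and $b_2$ into $W_0$. In both cases, map the other neighbors of the embedded vertices into $W_0$. This gives a start of cost $k$. Hence there is at most one main edge.\smallskip

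\emph{Suppose now that $T$ has a vertex $v$ of degree above $0.9k$.} Let $C=C(T,v)$, so that $|C|\le k+2$. Mapping $v$ and its neighbors in $C$ into $W_0$ gives a start of cost $|C|$. By (\ref{cost}), only $o(k)$ branches have odd order. Hence at least $0.75k$ branches have order $2$; call them \emph{legs}.

Mapping a leg onto an edge of $G[X]$ lowers the cost by one. Any $o(k)$ vertices of $R$ supply one such edge each. By a suitable choice of the image of $v$, we can also use up to two disjoint edges of $G[X_1\setminus R]$. Let $\nu$ be the smaller of $2$ and the matching number of $G[X_1\setminus R]$. Then (\ref{cost}) gives
\[
|R|+\nu\le|C|-k+j-1\le j+1 .
\]
If $j\ge1$ and $|R|\le j$, we are done by Claim 1. If $|R|=\nu=0$, there are no main edges. In the remaining cases $|C|=k+2$, and either

(a) $|R|=j+1$ and $\nu=0$, or

(b) $j=0$, $R=\varnothing$ and $\nu=1$.

Now every branch has equal color classes, so the color class $A$ not containing $v$ has $k+1$ vertices. No vertex $a\in X_1\setminus R$ has $k+1$ neighbors in $W\cup R$. Nor can it have $k$ neighbors in $W$ while being an end of a path of order $3$ in $G[X]$.

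Indeed, otherwise map $v$ to $a$. Use the $R$-neighbors of $a$, or that path, for legs. The branches that are not legs have at most $0.5k+2$ vertices. Embed them greedily, with their vertices in $A$ mapped into $W_0\cap\Gamma(a)$ and the others into $X_1$. Map the remaining neighbors of $v$ into $W\cap\Gamma(a)$. The vertices of $W$ have degree at least $t$, so the remaining leaves can be added, and $T\subset G$.

In case (a) it follows that
\[
e(R,X_1\setminus R)\le s|X_1\setminus R|+\mu N\le JN+o(|s|N).
\]
These edges are all but a fraction $o(1)$ of the main edges, and $|s|\le J+5\mu/4$, so the claim holds.

In case (b) the main edges form a star or a triangle. If there are at least two, each has an end of its own that begins a path of order $3$. This end has fewer than $k\le|W|$ neighbors in $W$. So there are at most $\min\{\mu N,\zeta N\}$ main edges. This suffices, as either $s=0$ and $\mu\le J$, or $s<0$ and $\mu\ge4/5$. Claim 2 is proved.\medskip

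It remains to compare $G$ with $S_{n,k}$. Set
\[
c_0=q(S_{n,k})-n+2,\qquad z=\frac{c_0}{c_0+2N-2},\qquad \psi(w)=w+\frac{c_0(n-w)}{c_0+2(n-w)-2}.
\]
Here $(3/2-o(1))k\le c_0\le2k$. The eigenequations of $S_{n,k}$ give $\psi(k)=c_0$ and
\[
z=(1+o(1))\frac{k}{q(S_{n,k})-k}\le\frac13+o(1).
\]
In particular $z=\Theta(k/N)$. Between $|W|$ and $k$ we have $\psi'=1-z^2+o(1)$. Hence
\begin{equation}\label{psi}
c_0\big(c_0-\psi(|W|)\big)=(1+o(1))\,2z(1+z)sN .
\end{equation}

Let $x$ be a Perron vector of $G$ with $x(V)=c$; by (\ref{eig}), its entries are at most $1$. For $u\in X\setminus R$,
\[
x_u\le\frac{d(u)}{q-d(u)}\le(1+O(\zeta))\frac{|W|+d_X(u)}{q(S_{n,k})-k}\le z+O(\zeta).
\]
By Claim 2, $e(X)=o(kN)$. Summing the middle bound gives $c_0\le c\le(1+O(\zeta))c_0$. Now (\ref{eig}) shows that $x_u\le1-\theta/3$ on $X$, and $x_u\ge1-2\theta$ on $W$.

Let $E$ be the sum of $x_u+x_v$ over the edges $uv$ of $G[X]$. All but a fraction $o(1)$ of the main edges have an end outside $R$. The number of other edges is $O(\zeta\mu N/z)$. So Claim 2 gives
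\begin{equation}\label{up}
\frac{E}{(1+z)N}\le\Big(1-\frac\theta5\Big)J+O(\zeta)\Big(J+\frac\mu z\Big),
\end{equation}
with an additional term $O(1/N)$ in its exceptional case.

On the other hand, $(c_0+h(u))x_u+x(M(u))\le c$ for all $u$. Add these inequalities, with weight $1$ on $W$ and weight $z$ on $X$. Ignoring the nonadjacent pairs within $W$, we find that
\[
c_0x(W)+z(c_0+2N-2)x(X)-2zE+(1-2\theta)(1+z)\mu N\le c\,\psi(|W|).
\]
The first two terms add up to $c_0c$. Hence, by (\ref{psi}),
\begin{equation}\label{low}
\frac{E}{(1+z)N}\ge s-O(\zeta)|s|+\frac{(1-2\theta)\mu}{2z}.
\end{equation}
Recall that $s=J-5\mu/4$ and $z\le1/3+o(1)$. For small $\zeta$, (\ref{up}) and (\ref{low}) yield
\[
\frac{\theta J}{6}+\frac{\mu}{20z}\le0 .
\]
Thus $J=\mu=s=0$, the set $X$ is independent, and $G\subset S_{n,k}$.

In the exceptional case of Claim 2, the right side of the last inequality is $O(1/N)$ instead. Then $\mu N=O(1)$, so $s=0$ and $X_0=\varnothing$. Hence $X$ spans exactly one edge, and $G\subset S_{n,k}^+=S$.
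\end{proof}

The last lemma is the vertex deletion estimate of de Abreu and Nikiforov \cite{AN1,AN2}. We include the proof, since we need to know when it is nearly tight.

\begin{lemma}\label{del}
Let $H$ be a graph of order $m\ge2$, with $Q$-index $q$ and minimum degree $\delta$. Let $a=x_v$ be the least entry of a unit Perron vector. Then
\[
q(H-v)\ge q-\frac{1+(q-m)a^2}{1-a^2}\qquad\text{and}\qquad (q^2-2q\delta+m\delta)\,a^2\le\delta .
\]
\end{lemma}

\begin{proof}
The first inequality follows from Rayleigh's principle, because
\[
\sum_{u\in\Gamma(v)}(x_u+a)^2=\sum_{u\in\Gamma(v)}x_u^2+(2q-d(v))a^2\le1+(2q-m)a^2 .
\]
A vertex $u$ of degree $\delta$ has $x(\Gamma(u))\ge(q-\delta)a$. This settles the case $\delta=0$. For $\delta>0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
1\ge(q-\delta)^2a^2/\delta+(m-\delta)a^2,
\end{equation}
which is the second inequality.
\end{proof}

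\subsection{Proof of Theorem \ref{mt}}

\begin{proof}
Take a sequence of counterexamples $(G,T)$ with $k\to\infty$. Thus $T\nsubseteq G$ and $q(G)\ge\max\{2t-4,q(S)\}$. Set $n_0=\lfloor5k/2\rfloor$. For $n\le n_0$ the maximum equals $2t-4$, because $q(S_{n,k}^+)\le q(S_{n,k})+2$. So we may add isolated vertices and assume that $n\ge n_0$.

It suffices to show that $G$ is near-split. Indeed, Proposition \ref{split} then gives $G\subset S$, and $q(G)\ge q(S)$ forces $G=S$.\medskip

\textbf{Case 1:} $n/k\to5/2$. We first show that
\begin{equation}\label{base}
q(H)\le(4+o(1))k\quad\text{whenever }T\nsubseteq H\text{ and }|V(H)|=(5/2+o(1))k .
\end{equation}
By Lemma \ref{many}, we may assume that $T$ has at most $1.7k$ leaves. Suppose that $q(H)\ge(4+\varepsilon)k$, and set $k'=\lfloor q(H)/4\rfloor$. Attach a path to a leaf of $T$ to get a tree of order $2k'+2$, and add isolated vertices to $H$ to reach order $\lfloor5k'/2\rfloor$. The new graph has $\Omega(k)$ isolated vertices, so it is not near-split. By Theorem \ref{stab} and Lemma \ref{core}, $H$ has a subgraph of minimum degree $(2-o(1))k'>t$. This subgraph contains $T$, and the contradiction proves (\ref{base}).

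Now $q(G)=(4+o(1))k$. As $G$ is a counterexample, Lemma \ref{many} shows that $T$ has at most $1.7k$ leaves, and Proposition \ref{reg} excludes alternative (ii) of Theorem \ref{stab}. So $G$ is near-split.\medskip

\textbf{Case 2:} $n/k\to\alpha$, where $5/2<\alpha<\infty$. Let $f(m,\kappa)$ be the larger root of $q^2-(m+2\kappa)q+2\kappa^2=0$. Then $q(S_{m,k})=f(m,k)+O(1)$ for $m\ge n_0$, and $f(5k/2,k)=4k$. Set
\[
F(q,m,\delta)=\frac{(q-m)\delta}{q^2-2q\delta+m\delta}.
\]
This function is strictly increasing in $\delta$ for $q>m>\delta$. A direct calculation with $f=f(m,\kappa)$ gives
\begin{equation}\label{der}
\frac{\partial f}{\partial m}=\frac{f^2}{f^2-2\kappa^2}=1+F(f,m,\kappa).
\end{equation}

Let $H$ be a graph of order $m\in[n_0,n]$ with $T\nsubseteq H$. Suppose that $q(H)\ge(4+\Omega(1))k$ and $q(H)-m=\Omega(k)$. By (\ref{eig}) and (\ref{sum}), $H$ has $\Omega(k)$ vertices of degree at least $(2+\Omega(1))k$. So Theorem \ref{KPR} gives
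\begin{equation}\label{mind}
\delta(H)\le(1+o(1))k .
\end{equation}

We deduce that every $H$ of order $m\in[n_0,n]$ with $T\nsubseteq H$ satisfies
\begin{equation}\label{asym}
q(H)\le f(m,k)+o(k).
\end{equation}
Suppose instead that $q(H)\ge f(m,\kappa)$, where $\kappa=(1+\varepsilon)k$ and $\varepsilon>0$ is small and fixed. By (\ref{mind}), $\delta(H)\le(1+\varepsilon/2)k$. In this range $\partial F/\partial q=O(1/k)$, so $q-F$ increases with $q$. Lemma \ref{del} and (\ref{der}) now give a vertex $v$ with
\[
q(H-v)\ge f(m,\kappa)-1-F\big(f(m,\kappa),m,(1+\varepsilon/2)k\big)-O(1/k)\ge f(m-1,\kappa).
\]
Repeating this down to order $n_0$ contradicts (\ref{base}). So (\ref{asym}) holds.

Next, starting from $G$, delete a vertex of least Perron entry $p$ times. Choose $p\to\infty$ so that $p=o(k)$ and the error in (\ref{asym}) is $o(p)$. The $Q$-index drops by at least $f(n,k)-f(n-p,k)-o(p)$ in total, and by $O(1)$ at each step. By (\ref{der}), at some step it drops by at least $1+F(f(n,k),n,k)-o(1)$.

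Let $H$ be the graph before this step, and use the notation of Lemma \ref{del}. We have $m=n-o(k)$ and $q=f(n,k)+o(k)$, and (\ref{mind}) holds. Hence $\delta=(1+o(1))k$, and the right side of (\ref{CS}) is $1-o(1)$.

Let $u$ have degree $\delta$, and let $x^*$ equal $(q-\delta)a/\delta$ on $\Gamma(u)$ and $a$ elsewhere. Since $\langle x^*,x-x^*\rangle\ge0$, we have $\|x-x^*\|^2\le1-\|x^*\|^2=o(1)$. Therefore all but $o(k)$ vertices $u'\in\Gamma(u)$ satisfy
\[
q-d_H(u')\le\frac{x(V(H))}{x_{u'}}=\frac{k(q+m-2k)}{q-k}+o(k)=q-m+o(k).
\]
The last equality follows from the equation defining $f$. So $H$, and hence $G$, is near-split.\medskip

\textbf{Case 3:} $n/k\to\infty$. Let $x$ be a Perron vector with $x(V)=c$, so that its entries are at most $1$. We have $c\ge(2-o(1))k$. By (\ref{sum}) and Theorem \ref{ES},
\[
(1-o(1))kn\le qc/2=\sum_ud(u)x_u\le(2k+1)n .
\]
In particular $c=O(k)$. Set $\varepsilon=\sqrt{k/n}$ and $U=\{u:x_u>\varepsilon\}$. The vertices outside $U$ contribute $o(kn)$ to the sum, so $x(U)\ge(1-o(1))k$.

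Both $|U|$ and the numbers $h(u)$ with $u\in U$ are at most $c/\varepsilon=o(n)$. Hence Theorem \ref{ES} gives
\[
(1-o(1))n|U|\le\sum_{u\in U}d(u)\le e(G)+e(U)\le(1+o(1))kn .
\]
So $(1-o(1))k$ vertices have $x_u=1-o(1)$. By (\ref{eig}), they satisfy $h(u)\le c(1/x_u-1)=o(k)$. Thus $G$ is near-split, and the proof is complete.
\end{proof}

\section{Concluding remarks}

Theorem \ref{mt} shows that, for large $k$ and every $n$, the same $Q$-index forces a matching of $k+1$ edges and all trees of order $2k+2$. Our proof uses the Regularity Lemma and gives no reasonable value of $k_0$. In view of Theorem \ref{tCLZ}, only finitely many pairs $(n,k)$ are left open, and we expect the same bounds for them.

For trees with many leaves, Theorem \ref{trim} replaces regularity by an exact count. It seems likely that half of the vertices of any tree can play the role of its leaves.

\begin{conjecture}
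Let $T$ be a tree of order $t\ge3$, and let $T\nsubseteq G$. If $X\subset V(G)$ and $|V(G)\setminus X|\le t/2$, then $\sum_{u\in X}d(u)\le(t-2)|X|$.
\end{conjecture}

For $t=2k+2$, equality holds for the $2k$-regular graphs and also for $S_{n,k}$, when $k+1$ vertices of degree $k$ are left out. A single inequality would thus account for both extremal families in Theorem \ref{mt}(i).

\end{document}
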